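# Spatial Confinement Makes the Magnetic Component of Quark-Gluon Plasma Strongly Coupled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Shuryak [1] concluded from Debye fits of lattice correlators that thermal monopoles form a liquid, with a plasma parameter approaching $\Gamma^*\sim5$ at high $T$. Later fits gave about 2. Here we derive bounds on $\Gamma$ that use no correlator fit and hold for any coupling, any sign-independent monopole core and any number of colors $N$. We prove that the magnetic flux through a planar loop fluctuates no more in a classical Coulomb plasma than in an ideal gas of equal density. The suppression of spatial Wilson loops therefore bounds $\Gamma$ from below. If the loops are log-convex, as those of the gauge theory are, the bound can be expressed through the string tension. Inverse running of the couplings and full monopole dominance then give $\Gamma^*\ge3.8$ for SU(2), $\Gamma^*\ge5.3$ for SU(3) and at least linear growth with $N$. The same inequality is an upper bound when the density is given instead of the coupling. With full dominance and the SU(2) density from annealed gauge fixing, it gives $\Gamma^*<2.4$ and excludes $\alpha_E\alpha_M=1$.

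## I. Magnetic coupling and spatial confinement

Four ideas underlie what follows:

(i) the Dirac relation between the electric and magnetic couplings, $\alpha_E\alpha_M=1$ [2];

(ii) Polyakov's derivation of the area law from a monopole plasma [3];

(iii) the lattice observation that thermal monopoles account for nearly all of the spatial string tension $\sigma_s$ above $T_c$ [4];

(iv) the proposal that these monopoles are a component of quark-gluon plasma [5].

The state of this component is characterized by

$$
\Gamma=\frac{\ell}{a},\qquad \ell=\frac{\alpha_M}{T},\qquad a=\Big(\frac{3}{4\pi n}\Big)^{1/3}, \tag{1}
$$

where $n$ counts monopoles and antimonopoles together. In the terminology of [1], the plasma is a gas for $\Gamma<1$ and a good liquid for $1<\Gamma<10$.

Ref. [1] extracted $\alpha_M$ by fitting the SU(2) correlators of [6] to a screened Coulomb form, and found $\Gamma=1$–$4.5$. The analysis was repeated with better gauge fixing [7] and with an improved action [8], and thermal monopoles were also studied in SU(3) [9]. In [8] the plateau dropped from 5 to about 2. These fits share a weakness: the amplitude of the tail is known to equal the coupling only in linearized screening theory, which requires $\Gamma\ll1$.

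The usual relations between density and string tension [3,10] also assume a dilute gas. They were applied to three-dimensional SU(2) in [11], where only about 0.03 monopoles per cubic Debye length were found. Rigorous string tension bounds exist for U(1) lattice theory [12], but they do not cover a plasma with an unknown repulsive core, such as the one seen in [6–8].

We therefore ask two questions. (i) Can $\Gamma>1$ be established without linearized screening and without knowing the core? (ii) Can $\Gamma$ be bounded from above without knowing $\alpha_M$? Within the classical plasma picture the first answer is yes, by Eq. (12). The second is also yes, by Eq. (20), given one stated property of Wilson loops.

## II. Classical plasma with monopoles

SU($N$) monopoles carry charges $q_i$ that are roots of the algebra, normalized to $q_i^2=1$. For SU(2) this means $q_i=\pm1$. We place them at distinct points $x_i$ of a finite container of volume $\mathcal V$, with statistical weight

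$$
P\,\exp\Big[-\ell\sum_{i<j}\frac{q_i\cdot q_j}{r_{ij}}\Big]. \tag{2}
$$

The signs of the charges are summed freely, as in [3], and the particle number $\mathcal N$ may fluctuate. We assume only that the weight is normalizable and that **$P\ge0$ is unchanged when any one $q_i$ is replaced by $-q_i$**. Thus $P$ may contain hard or soft cores and many-body forces.

The factor $P$ also absorbs the electric particles of the mixture simulated in [1,5]. Their Lorentz forces with the monopoles do no work and have zero divergence in velocity space. The ordinary Boltzmann weight is therefore stationary, as in the Bohr–van Leeuwen theorem. Integrating it over the electric particles leaves a factor independent of the magnetic signs.

For $N>2$ we take $n$ in (1) to be the density per SU(2) subgroup, so that $\langle\mathcal N\rangle/\mathcal V=N(N-1)n/2$.

Fix the positions, and the charges up to sign. For a subset $A$ of the particles define

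$$
Y_A=\sum_{i\in A,\ j\notin A}\frac{q_i\cdot q_j}{r_{ij}} .
$$

Reversing all charges in $A$ is a one-to-one map of sign configurations. It reverses $Y_A$ and leaves the rest of (2) unchanged. Hence

$$
{\rm Prob}(Y_A=-Y)=e^{2\ell Y}\,{\rm Prob}(Y_A=Y), \tag{3}
$$

and so

$$
\langle Y_A\rangle=-\langle Y_A\tanh \ell Y_A\rangle\le0. \tag{4}
$$

Identities of the form (3) are familiar for broken discrete symmetries [13]. Here it has a practical use, because it survives averaging over positions. The logarithmic asymmetry of the distribution of $Y_A$ is a straight line of slope $2\alpha_M/T$, at any $\Gamma$ and for any core.

Now let $A$ be the set of particles inside a ball of diameter $t$, and integrate (4) over the center of the ball. For $r\le t$, two such balls at distance $r$ overlap in a fraction $1-3r/2t+r^3/2t^3$ of their volume $v=\pi t^3/6$. The centers for which the ball contains exactly one of the particles $i,j$ thus fill a volume $2v\,r_{ij}u_t(r_{ij})$, where

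$$
u_t(r)=\begin{cases}\dfrac{3}{2t}-\dfrac{r^2}{2t^3}, & r\le t,\\[2mm] \dfrac1r, & r\ge t.\end{cases} \tag{5}
$$

After averaging over the variables held fixed, we obtain for every $t>0$

$$
\Big\langle\sum_{i\ne j}q_i\cdot q_j\,u_t(r_{ij})\Big\rangle\le0 . \tag{6}
$$

Averaging over the position of a cell is a standard device for Coulomb systems [14]. The key point here is that the functions $u_t$ are exactly those that make up the flux through a loop.

Let $D$ be a bounded planar region normal to the third axis. A quark of color $k$ has a weight vector $w_k$, with $w_k^2=(N-1)/2N$. On going around $D$ it acquires from the monopoles the phase [3]

$$
X_k=\sum_j2\,(w_k\cdot q_j)\,\eta(x_j),\qquad
\eta(x)=\frac12\int_Dd^2p\ \partial_3\frac1{|x-p|}. \tag{7}
$$

Here $\eta$ is half the solid angle subtended by $D$. We define the monopole Wilson loop $W(D)$ as $\langle\cos X_k\rangle$, averaged over color, over orientations of the loop and over its position in the container. In a homogeneous isotropic fluid the last two averages have no effect.

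We need the kernel $K(r)$, defined as $\int d^3y\,\eta(y)\eta(y+\vec r\,)$ averaged over the direction of $\vec r$. Fourier transformation gives

$$
\int d^3y\ \partial_3\frac1{|y|}\ \partial_3\frac1{|y+\vec d\,|}=2\pi\,\partial_3^2|\vec d\,| .
$$

Therefore

$$
K(r)=\frac\pi2\int_D\!\int_D d^2p\,d^2p'\ \partial_3^2m(\tau)\Big|_{\vec\tau=p-p'},
$$

where $m(\tau)$ is the mean of $|\vec r+\vec\tau|$ over directions of $\vec r$:

$$
m=r+\frac{\tau^2}{3r}\quad(\tau\le r),\qquad m=\tau+\frac{r^2}{3\tau}\quad(\tau\ge r).
$$

Since $\vec\tau$ lies in the plane, $\partial_3^2m=m'(\tau)/\tau$. In both ranges this equals $\tfrac23u_\tau(r)$. Thus

$$
K(r)=\frac\pi3\int_D\!\int_D d^2p\,d^2p'\ u_{|p-p'|}(r), \tag{8}
$$

a superposition of the functions (5) with positive weights. In particular

$$
K(0)=\frac\pi2 I(D),\qquad I(D)=\int_D\!\int_D\frac{d^2p\,d^2p'}{|p-p'|}.
$$

The color average follows from $\sum_k(w_k\cdot q)(w_k\cdot q')=q\cdot q'/2$. Let a bar denote the color and orientation averages, and integrate over all positions $y$ of the loop. Then

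$$
\int d^3y\,\big\langle\overline{X^2}\big\rangle
=\frac2N\Big\langle\sum_{i,j}q_i\cdot q_jK(r_{ij})\Big\rangle
\le\frac{\pi}{N}\langle\mathcal N\rangle I(D), \tag{9}
$$

because the terms with $i\neq j$ have a non-positive sum by (6) and (8). Equality holds at $\ell=0$, so the constant is the best possible. **Coulomb forces never raise the flux variance above its ideal-gas value.**

Using $1-\cos X\le X^2/2$ and restricting $y$ to the container, we find

$$
1-W(D)\le\frac\pi4\,(N-1)\,n\,I(D). \tag{10}
$$

For a square of side $L$,

$$
I=\Big[4\ln(1+\sqrt2)-\tfrac43(\sqrt2-1)\Big]L^3=2.9732\ldots L^3 .
$$

Eq. (10) then reads

$$
1-W(L)\le0.5575\,(N-1)\,(L/a)^3, \tag{11}
$$

or

$$
\boxed{\ \Gamma\ \ge\ \frac{\alpha_M}{TL}\left[\frac{1-W(L)}{0.5575\,(N-1)}\right]^{1/3}\quad\text{for every }L.\ } \tag{12}
$$

This is our first result. It involves no expansion and no assumption about screening. It holds in every finite volume, and hence in the thermodynamic limit, which we take from now on.

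## III. Wilson loops and the string tension

Eq. (12) needs a loop of finite size, whereas the best measured quantity is the asymptotic string tension. We now connect the two.

The Abelian Wilson loop is the product of $W$ and a free photon factor $e^{-F_{\rm ph}}$ [3,15]. The photon is the field that mediates the force in (2), so its electric coupling is $1/\alpha_M$. This gives

$$
F_{\rm ph}=\frac\kappa4\oint\!\oint\frac{dx\cdot dx'}{\sqrt{|x-x'|^2+\epsilon^2}},\qquad \kappa=\frac c\ell,\qquad c=1-\frac1N .
$$

For an $R\times R'$ rectangle, dropping terms that vanish with the cutoff $\epsilon$,

$$
F_{\rm ph}=\kappa\Big[R\ln\frac{2R}{\epsilon}-2R-R\,{\rm arsinh}\frac R{R'}+\sqrt{R^2+R'^2}\Big]+(R\leftrightarrow R'). \tag{13}
$$

The photon potential is therefore $\kappa\ln(R/\epsilon)$. For a square,

$$
F_{\rm ph}=2\kappa L\Big[\ln\frac L\epsilon-\gamma\Big],\qquad
\gamma=2-\sqrt2+\ln\frac{1+\sqrt2}{2}=0.77401\ldots \tag{14}
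$$

Let $F(R,R')=F_{\rm ph}-\ln W$. Define $V(R)=\lim_{R'\to\infty}F/R'$, and let $\sigma=\lim_{R\to\infty}V/R>0$ be the string tension produced by the monopoles. The photon force equals $\sigma$ at the distance $b=\kappa/\sigma$. We assume the following.

> **(C)** For $R,R'\ge b$, $W$ is positive and $F(R,R')$ is concave in each argument.

The cutoff enters $F$ only through a perimeter term, so it does not affect (C). For the spatial loops of the gauge theory, concavity follows from reflection positivity [16]. For the plasma it is a requirement that its loops share this property. It does not follow from (2), and a fluid with oscillating screening may violate it.

A concave function has slope no smaller than its asymptotic slope, and $V$ inherits concavity from $F$. Also $W\le1$. Hence, for $R\ge b$ and $R_2\ge R_1\ge b$,

$$
F(R,R_2)-F(R,R_1)\ge(R_2-R_1)V(R),
$$

$$
V(R)\ge V(b)+\sigma(R-b)\ge\kappa\ln\frac b\epsilon+\sigma(R-b).
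$$

We enlarge a square from side $2b$ to side $6b$, one side at a time:

$$
F(6b,6b)-F(2b,2b)\ge4b\,[V(6b)+V(2b)]\ge8\kappa b\ln\frac b\epsilon+24\,\sigma b^2. \tag{15}
$$

By (14) and $\kappa=\sigma b$, the photon contribution to the left side is

$$
8\kappa b\ln\frac b\epsilon+(12\ln6-4\ln2-8\gamma)\,\sigma b^2 ,
$$

and the number in parentheses is $12.536\ldots$. The cutoff cancels. Since $-\ln W(2b)\ge0$, we are left with

$$
-\ln W(6b)\ge11.46\,\sigma b^2. \tag{16}
$$

Combining this with (11) at $L=6b$ gives

$$
1-e^{-11.46\,\sigma b^2}\le120.5\,(N-1)\,(b/a)^3. \tag{17}
$$

Introduce $s=\alpha_M\sqrt\sigma/T$. Then $\sigma b^2=c^2/s^2$ and $b/a=c\,\Gamma/s^2$, so (17) becomes

$$
\boxed{\ \Gamma^3\ \ge\ \frac{s^6\big[1-\exp(-11.46\,c^2/s^2)\big]}{120.5\,(N-1)\,c^3}.\ } \tag{18}
$$

This is our second result. Its right side contains neither the density nor the core. It increases with $s$, because $y(1-e^{-k/y})$ increases with $y$ for $k>0$.

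For SU(2) at large $s$ the bound on $\Gamma$ behaves as $0.575\,s^{4/3}$. Polyakov's formula $\sigma=8n/\sqrt{4\pi\ell n}$ corresponds to $\Gamma=0.937\,s^{4/3}$, but it is controlled only for $\Gamma\ll1$. Eq. (18) shows that the same power persists at strong coupling as an inequality.

## IV. Lattice data and the plasma parameter

We now insert published lattice values into these formulas. Two ratios measure how closely the magnetic scenario is realized:

$$
\xi=\alpha_E\alpha_M,\qquad f=\sigma/\sigma_s .
$$

Here $\alpha_E=g^2/4\pi$, and $g^2T$ is the coupling of the three-dimensional gauge theory that describes the magnetic sector at high $T$. Exact inverse running [1] means $\xi=1$. Full monopole dominance means $f=1$, and Ref. [4] finds a value slightly below 1.

The string tension of the three-dimensional theory is gauge invariant and accurately known [17]:

$$
\frac{\sqrt{\sigma_s}}{g^2TN}=0.19636(12)-\frac{0.1085(32)}{N^2}-\frac{0.029(12)}{N^4}. \tag{19}
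$$

Thus $s=\xi\sqrt f\,s_0$, where $s_0=4\pi\sqrt{\sigma_s}/g^2T$ is a pure number. We use central values.

**The gas regime.** For SU(2), $s_0=4.208$. Eq. (12) alone, without (C), gives $\Gamma>1$ whenever $W\le1/2$ for a square of side $4\xi/\sqrt{\sigma_s}$. At $\xi=1$ the area law factor for this square is $e^{-16}$. A plasma with $\Gamma\le1$ could not even halve it.

With (C), the condition $\xi\sqrt f\ge0.41$ is enough for every $N$. Indeed, (19) then gives $s\ge0.86N$. The quantity $x=11.46c^2/s^2$ is therefore below $0.97$, so $1-e^{-x}\ge0.64x$. Eq. (18) now gives

$$
\Gamma^3\ge0.033\,\frac{N^5}{(N-1)^2}>1 .
$$

At $\xi=1$, monopoles that supply only 17% of $\sigma_s$ are already strongly coupled.

**The high-temperature limit.** For $\xi=f=1$, Eq. (18) gives:

| $N$ | 2 | 3 | 4 | 6 | $N\to\infty$ |
|---|---|---|---|---|---|
| $s_0$ | 4.208 | 6.935 | 9.524 | 14.576 | $2.4675N$ |
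| lower bound on $\Gamma^*$ | 3.8 | 5.3 | 6.9 | 10.0 | $1.52N$ |

In this scenario the fixed point proposed in [1] must grow at least linearly with the number of colors.

The conclusion $\Gamma>1$ does not hinge on imposing (C) on the Abelian loop. At $T=0$ the full static potential is close to the sum of its monopole and monopoleless parts [18]. One may therefore prefer to impose (C) on $W$ multiplied by the exponentiated exchange of all gluons. For SU(2) this means $\kappa=3g^2T/8\pi$. The derivation of (17) holds for any $\kappa>0$, and at $f=1$ it then gives $\Gamma^*\ge2.1\,\xi$.

**The upper bound.** We return to the Abelian loop and take the density as the input instead of the coupling. Put $z=\sigma a^2$, so that $s^2=z\Gamma^2$. For SU(2), Eq. (18) becomes

$$
\boxed{\ z^3\,\Gamma^3\Big[1-\exp\Big(-\frac{2.865}{z\Gamma^2}\Big)\Big]\le15.07.\ } \tag{20}
$$

The left side increases with both $z$ and $\Gamma$, and is unbounded in $\Gamma$. So (20) is an upper bound on $\Gamma$ that needs no value of $\alpha_M$.

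In terms of $\nu=n^{1/3}/\sqrt{\sigma_s}$ we have $z=0.3848f/\nu^2$. The three-dimensional simulation [19] gives $\nu=0.59(1)$, which is regarded in [7] as an overestimate caused by Gribov copies. Gauge fixing by simulated annealing gives $\nu=0.49(1)$ in the high-$T$ limit [7]. The resulting upper bounds on $\Gamma^*$ are:

| | $f=1$ | $f=0.8$ | $f=0.6$ |
|---|---|---|---|
| $\nu=0.59$ | 4.6 | 7.0 | 12.2 |
| $\nu=0.49$ | 2.4 | 3.5 | 6.0 |

The quoted errors on $\nu$ shift these entries by up to about 8%.

The scenario $\xi=f=1$ requires $\Gamma^*\ge3.8$, which means $\nu\ge0.56$. The older density lies only 5% above this minimum. The annealed density lies below it. If that density is correct, a plasma obeying (2) and (C) cannot have both exact inverse running and full monopole dominance.

Quantitatively, $\nu=0.49$ implies $\xi=0.301\,\Gamma^*$, and (20) gives the following.

- Full dominance requires $\Gamma^*<2.4$ and $\alpha_E\alpha_M<0.73$.
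- Exact inverse running requires $f<0.83$.
- The plateau $\Gamma^*=5$ of [1] requires $f<0.66$, while the plateau $\Gamma^*=2$ of [8] is allowed for all $f\le1$.
- The glass-like range $\Gamma^*\ge10$ is excluded for $f\ge0.46$.

These statements about lattice monopoles presuppose that they form a classical plasma of the type (2). That description is assumed here, as it is in [1]. It omits short-range forces that depend on the signs of the charges. It also omits the quantum motion of monopoles, which matters near $T_c$ and decreases at high $T$ [7]. A measurement of $W(L)$ and $n$ on the same gauge-fixed configurations would test (11) and (C) directly, and would fix $f$.

## V. Summary

We have proved that flux fluctuations in a classical monopole plasma never exceed those of the ideal gas, for any coupling, sign-independent core, electric admixture or number of colors. As a result, Wilson loops bound the plasma parameter through (12). For log-convex loops the string tension bounds it through (18) and (20).

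The good-liquid range inferred in [1] from SU(2) fits then follows at high $T$ from two mild conditions. We have $\Gamma>1$ for every SU($N$) if $\xi\sqrt f\ge0.41$, and $\Gamma<10$ for SU(2) at the annealed density if $f\ge0.46$. With full monopole dominance, both SU(2) densities considered place the fixed point below 5, and the annealed one places it below 2.4.
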